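# Exponentially accurate series for the Lyapunov exponents of particles in random flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider heavy particles in a three-dimensional random flow with a very short correlation time. Their clustering is described by three Lyapunov exponents, for which Wilkinson, Mehlig, Östlund and Duncan computed seven terms of a formal, divergent series in an inertia parameter $\epsilon$. We treat this series to all orders and establish its accuracy. Its coefficients are rational and grow at most like $6^n n!$, up to subexponential factors. Truncated after $1/(6\epsilon^2)$ terms, it gives all three exponents with an error of at most $\exp[-(1/6-o(1))/\epsilon^2]$, for every compressibility. The Lyapunov dimension of clusters in incompressible flow follows with the same accuracy. The constant $1/6$ cannot be improved: at one compressibility the series for $\lambda_1+\lambda_2$ vanishes identically, whereas we prove that $\lambda_1+\lambda_2=\exp[-(1/6+o(1))/\epsilon^2]$.

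## 1 Introduction

### 1.1 Overview

Small heavy particles lag behind the fluid that carries them, and they can gather into clusters even when the flow is incompressible. The Lyapunov exponents $\lambda_1,\lambda_2,\lambda_3$ of their trajectories determine the Lyapunov dimension of these clusters. For a flow that is white in time, Wilkinson, Mehlig, Östlund and Duncan [1] derived the expansion

$$\lambda_j\sim\sum_{n\ge1}c_n^{(j)}(\Gamma)\,\epsilon^{2n}\tag{1}$$

and listed its first seven coefficients. Here $\lambda_j$ is measured in units of the damping rate, and $\epsilon$ measures the inertia. The parameter $\Gamma$ runs from $1/3$ for potential flow to $2$ for incompressible flow.

The series is formal and divergent. Its relation to the true exponents was examined in [1] by comparing Padé–Borel sums with simulations, which left three observations unexplained. The coefficients came out rational. They appeared to grow like $6^n(n-1)!$ for every $j$ and $\Gamma$. Finally, the sums missed a contribution to $\lambda_2$, which at $\Gamma=1$ could be fitted by a multiple of $\exp(-1/6\epsilon^2)$.

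We prove that (1) determines all three exponents up to an error of this exponential order, and we account for the three observations.

### 1.2 Discussion of earlier work

In one dimension the exponent is known in terms of Airy functions [2]. Piterbarg [3] proposed a similar formula in two dimensions. Mehlig and Wilkinson [4] and Horvai [5] found that it misses non-analytic corrections. In three dimensions, the series for $\lambda_1$ was obtained in [6], and the series for all three exponents in [7, 1]. A related series for the correlation dimension was developed in [8]. The review [9] covers this work, in which accuracy is assessed numerically or by WKB arguments.

Gawędzki, Herzog and Wehr [10] proved ergodicity of the projectivised pair separation. Very recently, Grabsch [11] found the exact Lyapunov spectrum for a Hermitian white-noise matrix potential, and Fyodorov [12] found the sum of the exponents in the three Dyson classes. These solutions do not cover the covariance (4) of a velocity gradient. We know of no earlier remainder estimate for (1), and no earlier bound on its coefficients at all orders.

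Several of our tools are standard. Small-noise expansions of Lyapunov exponents by iterated Poisson equations appear in [13]. Truncation at a position-dependent least term goes back to Dingle [14], and exponential weights for holomorphic functions are used systematically in [15]. The probability estimates follow Freidlin and Wentzell [16]. Section 6 uses the fact that a local martingale can have an increasing mean [17].

### 1.3 Plan of paper and summary of results

Fix $\Gamma\in[1/3,2]$ and $j\in\{1,2,3\}$. We prove the following four statements.

**(I)** Every $c_n^{(j)}$ is a polynomial in $\Gamma$ with rational coefficients, and
$$\limsup_{n\to\infty}\,|c_n^{(j)}/n!|^{1/n}\le6 .$$

**(II)** With $N=\lfloor1/(6\epsilon^2)\rfloor$, as $\epsilon\to0$,
$$\Bigl|\lambda_j-\sum_{n=1}^{N}c_n^{(j)}\epsilon^{2n}\Bigr|\le\exp\Bigl[-\frac{1/6-o(1)}{\epsilon^2}\Bigr].\tag{2}$$

**(III)** For $\Gamma=1$ we have $c_n^{(1)}+c_n^{(2)}=0$ for every $n$, but
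$$\lambda_1+\lambda_2=\exp\Bigl[-\frac{1/6+o(1)}{\epsilon^2}\Bigr]>0 .$$

**(IV)** For the coefficients of $\lambda_1+\lambda_2+\lambda_3$, the upper limit in (I) equals $6$ for every $\Gamma\le1$, and for almost every $\Gamma\le2$.

Statement (II) is the principal result. Statement (III) shows that its constant is optimal, even if truncation is replaced by Borel or Padé–Borel summation.

Section 2 defines the model. Section 3 gives a recursion for the coefficients and reduces it to two complex variables. Section 4 proves (I) and (IV), section 5 proves (II), and section 6 proves (III). Throughout, $C$ and $c$ denote positive constants independent of $n$ and $\epsilon$.

## 2 Formulation of the problem

### 2.1 Equations of motion

We use the white-noise model of [1] and write $g=\epsilon^2$. The separation $r$ and relative velocity $v$ of two nearby particles obey
$$dr=v\,dt,\qquad dv=-v\,dt+\sqrt{2g}\;dB\,r .\tag{3}$$
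Here $B$ is a $3\times3$ matrix Brownian motion, whose covariance per unit time is
$$D_{\mu\nu,\mu'\nu'}=\Gamma\delta_{\mu\mu'}\delta_{\nu\nu'}+\sigma(\delta_{\mu\nu}\delta_{\mu'\nu'}+\delta_{\mu\nu'}\delta_{\nu\mu'}),\qquad\sigma=\tfrac12(1-\Gamma).\tag{4}$$

We replace $r$ by $s=r+v$, the separation at which the pair would come to rest if the noise were switched off. Then $ds=\sqrt{2g}\,dB\,r$.

Write $\psi=(s,v)\in\mathbb R^6$, and follow three linearly independent solutions $\psi_1,\psi_2,\psi_3$ driven by the same noise. Let $S,V,R$ be the matrices with columns $s_a,v_a,r_a$. The generator is
$$\mathcal L=-\mathcal N+g\mathcal D,\qquad \mathcal N=\sum_a v_a\cdot\partial_{v_a},\qquad \mathcal D=\sum D_{\mu\nu,\mu'\nu'}X_{\mu\nu}X_{\mu'\nu'},\tag{5}$$
where $X_{\mu\nu}=\sum_a r_{a\nu}(\partial_{s_{a\mu}}+\partial_{v_{a\mu}})$.

### 2.2 Definitions of the exponents

The $\lambda_j$ are the three largest Lyapunov exponents of (3). Put
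$$\Lambda_k=\lambda_1+\dots+\lambda_k,\qquad \ell_k=\log|\psi_1\wedge\dots\wedge\psi_k| .$$
The process $\ell_k$ has bounded drift and diffusion coefficients. By the multiplicative ergodic theorem, $\ell_k(t)/t\to\Lambda_k$ almost surely and in the mean, for almost every choice of initial vectors. We fix such a choice.

We call the span of $\psi_1,\psi_2,\psi_3$ the *plane*. The nested spans of the first one, two and three vectors form the *flag*. Planes and flags range over compact manifolds.

When $\det S\ne0$ we write $W=VS^{-1}$. Without noise, $W$ decays as $e^{-t}$.

## 3 Iterative development of the perturbation series

### 3.1 A recursion for the coefficients

The operator $\mathcal N$ counts the degree of a polynomial in the velocities. Let $\mathcal N^{-1}$ delete the part of degree zero and divide the part of degree $m$ by $m$. For $k=1,2,3$ define
$$U_0=\log|s_1\wedge\dots\wedge s_k|,\qquad U_{n+1}=\mathcal N^{-1}\mathcal DU_n,\qquad a_{n+1}=\mathcal DU_n\big|_{V=0}.\tag{6}$$
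We add a superscript $(k)$ when necessary.

Both operators commute with rotations and with triangular changes of the basis $\psi_a$, and these change $U_0$ only by a constant. So $\mathcal DU_0,U_1,U_2,\dots$ are rotation-invariant functions of the flag. Wherever $\det S\neq0$, these transformations allow us to set $S=\mathbf 1$.

Each $X_{\mu\nu}$ raises the degree in the velocities by at most one. Therefore $U_n$, for $n\ge1$, is a polynomial in $W$ of degree at most $2n$, and $a_n$ is a constant. All the operations are rational, so $a_n$ is a polynomial in $\Gamma$ with rational coefficients. By construction,
$$\mathcal L\sum_{n=0}^Mg^nU_n=\sum_{n=1}^Ma_ng^n+g^{M+1}\mathcal DU_M .\tag{7}$$

The series in [1] is the average of $\mathcal L\log|r_1\wedge\dots\wedge r_k|$ in the formal stationary solution of the Fokker–Planck equation. That average annihilates $\mathcal Lu$ for every power series $u$ about $V=0$. Taking $u=\sum g^nU_n-\log|r_1\wedge\dots\wedge r_k|$ gives
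$$a_n^{(k)}=c_n^{(1)}+\dots+c_n^{(k)} .$$

For $k=3$, differentiation of $\log|\det S|$ yields
$$\mathcal DU_0=-q(\mathbf 1-W),\qquad q(Y)=\sigma\bigl[(\operatorname{tr}Y)^2+\operatorname{tr}Y^2\bigr]+\Gamma\operatorname{tr}YY^{T}.\tag{8}$$
Hence $U_1=2(2-\Gamma)\operatorname{tr}W-\frac12q(W)$. This leads to $a_1=3\Gamma-6$ and $a_2=-54+54\Gamma-21\Gamma^2$, in agreement with [1].

### 3.2 Reduction to a single separation

The functions $U_n^{(1)}$ depend on one vector $\psi$. We now express the other two sequences through functions of one vector.

Let $\omega=\psi_1\wedge\psi_2\wedge\psi_3$, and regard $\det S$ as one of its components. Consider functions
$$F(\psi,\omega)=F'+F''\log|s| ,$$
where $F'$ and $F''$ are smooth for $s\ne0$, polynomial in $v$, linear in $\omega$, homogeneous of degree $-3$ in $\psi$, and invariant under $SO(3)$. The operators $\mathcal N$ and $\mathcal D$ act on both arguments and preserve this class. For $\det S>0$ put
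$$\mathcal I[F]=\frac1{2\pi}\int_{\mathbb R^2}F(x_1\psi_1+x_2\psi_2+\psi_3,\ \omega)\,dx_1dx_2 .$$
The integral converges together with its derivatives. The first argument is itself a solution of (3), so $\mathcal I$ commutes with $\mathcal D$, $\mathcal N$ and $\mathcal N^{-1}$.

Let $\beta=|s|^{-3}\det S$, and let $d$ be the distance of $s_3$ from the span of $s_1$ and $s_2$. Polar coordinates give $\mathcal I[\beta|s|^\alpha]=d^{\alpha}/(1-\alpha)$ for $\alpha<1$. Differentiating at $\alpha=0$, we obtain
$$\mathcal I[\beta\log|s|]=1+U_0^{(3)}-U_0^{(2)} .\tag{9}$$

Also, $\beta\,dx_1dx_2$ is the element of solid angle for $s$, and $r=(\mathbf 1-W)s$. The second and fourth moments of a uniformly distributed unit vector then turn (8) into
$$\mathcal DU_0^{(3)}=-\mathcal I\Bigl[\beta\Bigl(15\sigma\frac{(r\cdot s)^2}{|s|^4}+3(\Gamma-\sigma)\frac{|r|^2}{|s|^2}\Bigr)\Bigr].\tag{10}$$

Consequently, for $n\ge1$, both $U_n^{(3)}-U_n^{(2)}$ and $U_n^{(3)}$ have the form $\mathcal I[F_n]$. In each case $F_{n+1}=\mathcal N^{-1}\mathcal DF_n$, and $F_n$ has degree at most $2n$ in $v$.

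### 3.3 Equations in two complex variables

By invariance and homogeneity, $F$ is determined by its values at $s=e_1$, $v=(w_1,w_2,0)$. Collect the coefficients of $\omega$ in $F'$ and $F''$ into a vector $f(w)$. This vector is a polynomial, so we may take $w\in\mathbb C^2$. For $U_n^{(1)}$ we do the same with a scalar $f$.

In these variables $\mathcal N=w\cdot\partial_w+N_0$. The matrix $N_0$ is diagonal with entries in $\{0,1,2,3\}$, counting the velocity factors in each component of $\omega$. We claim that
$$\mathcal Df=H(\partial)f+\frac{M_1\partial_1f+M_2\partial_2f}{w_2}+\frac{M_0f}{w_2^2}.\tag{11}$$
Here the $M_i$ are matrix polynomials of degree at most four, and $H(\partial)$ is a scalar second-order operator with its coefficients on the left. With $w_\pm=w_1\pm iw_2$, and $p_\pm$ dual to $w_\pm$, its symbol is
$$H(p)=(\kappa_++\kappa_-)^2-\Gamma(\kappa_+-\kappa_-)^2,\qquad\kappa_\pm=(1-w_\pm)^2p_\pm .\tag{12}$$

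To see this, first keep all three components of $v$. Invariance and homogeneity eliminate the derivatives in $s$. What remains has a scalar principal part, and its derivatives of order $i$ have coefficients of degree at most $i+2$.

Invariance under rotations about $e_1$ then gives, at $w_3=0$ and for a constant matrix $J$,
$$\partial_3f=\frac{Jf}{w_2},\qquad\partial_3^2f=\frac{\partial_2f}{w_2}+\frac{J^2f}{w_2^2}.$$
This produces the form (11).

To find $H$, identify the $(e_1,e_2)$ plane with $\mathbb C$, so that $w_+=v/s$. The noise changes both $s$ and $v$ by $r(\xi_\parallel+i\xi_\perp)$, where $\xi_\parallel$ and $\xi_\perp$ are independent with variances in the ratio $1:\Gamma$. It therefore changes $w_+$ by $(1-w_+)^2(\xi_\parallel+i\xi_\perp)$, which gives (12).

## 4 Growth of the coefficients

### 4.1 A complex action function

Write $\langle w\rangle^2=1+|w_1|^2+|w_2|^2$. For a real function $\Phi$ on $\mathbb C^2$, let $\partial\Phi$ be its holomorphic gradient. Let $\dot\Phi$ be its rate of change under the noise-free motion $\dot w=-w$.

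Fix $A\in(1/7,1/6)$. We construct a smooth function $\Phi_1\ge0$, with compact support and equal to $A$ near $w=0$, that has the following property. For some $\eta>0$ and all sufficiently small $a>0$, the function $\Phi=\Phi_1+a\langle w\rangle^{-2}$ satisfies
$$|H(2\partial\Phi)|\le(1-\eta)\dot\Phi,\qquad\dot\Phi\ge2a|w|^2\langle w\rangle^{-4}.\tag{13}$$
This is a complex form of the Hamilton–Jacobi inequality.

Put $m(\xi)=-\xi-\xi^2$, so that $\int_{-1}^0m\,d\xi=1/6$. For small $\alpha,\eta>0$ we can choose a smooth function $G$ that rises from $0$ to $A$, with $G'$ supported in $[-1+\alpha,-\alpha]$ and $0\le G'\le(1-4\eta)m$ there.

The variables $z_\pm=w_\pm/(1-w_\pm)$ obey $\dot z=-z-z^2$, and $\kappa_\pm$ is dual to $z_\pm$. For small $\tau>0$ put $\xi_\pm=\operatorname{Re}z_\pm-\frac\tau2|z_\pm|^2$. A direct calculation gives
$$\dot\xi_\pm=-\xi_\pm-2\xi_\pm^2+|z_\pm|^2\bigl(1+\tfrac\tau2-\tau\xi_\pm\bigr).$$
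When $-1\le\xi_\pm\le0$ we have $|z_\pm|^2\ge\xi_\pm^2-\tau$. In that range, therefore,
$$\dot\xi_\pm\ge m(\xi_\pm)-\tau,\qquad\dot\xi_\pm\ge|z_\pm|^2-1 .$$

Let $\xi$ be a symmetric mollification of $\min(\xi_+,\xi_-)$ on the scale $\tau/4$. The weights $\mu_\pm=\partial\xi/\partial\xi_\pm$ are non-negative and sum to one, and $\mu_\pm=0$ unless $|\xi_\pm-\xi|\le\tau$. Set $\Phi_1=G(\xi)$. On its support each $z_\pm$ lies in a compact subset of $\operatorname{Re}z>-1$. So $\Phi_1$ is a smooth function of $w$ with compact support.

On the support of $G'(\xi)$, and for $\tau\le\alpha/8$,
$$\dot\xi\ge m(\xi)-2\tau\ge\alpha/4,\qquad\dot\xi\ge\sum_\pm\mu_\pm|z_\pm|^2-1 .$$
The covector $2\partial\xi$ has components $\kappa_\pm=\mu_\pm(1-\tau\bar z_\pm)$. For $\kappa_\pm=\mu_\pm$, formula (12) gives
$$|H|=|1-\Gamma(\mu_+-\mu_-)^2|\le1 .\tag{14}$$
This is where $\Gamma\le2$ is needed, so incompressible flow is exactly the limiting case.

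The correction to $\kappa$ has $\ell^1$ norm at most $\tau(1+\dot\xi)^{1/2}$, and the matrix of the form (12) has entries of modulus at most $3$. Hence $|H(2\partial\xi)|\le1+9\tau(1+\dot\xi)$. For small $\tau$ this implies $m(\xi)|H(2\partial\xi)|\le(1+\eta)\dot\xi$, and so
$$|H(2\partial\Phi_1)|\le(1-3\eta)\dot\Phi_1,\qquad|\partial\Phi_1|\le C\dot\Phi_1 .$$

Finally, $\Phi_2=a\langle w\rangle^{-2}$ has $\dot\Phi_2=2a|w|^2\langle w\rangle^{-4}$. Adding it changes $H$ by a cross term of size at most $Ca\dot\Phi_1$ and a square term of size at most $Ca\dot\Phi_2$. This proves (13) for small $a$. We also take $A+a<1/6$.

### 4.2 Estimate of the iteration

Let $\varphi=-\log\Phi$, and let $\varphi'=\dot\Phi/\Phi$ be its derivative along rays with respect to $\log|w|$. Write $|f|$ for the largest modulus of a component of $f$. We show that, for small $a$ and large $n$,
$$|f|\le e^{n\varphi}\ \text{on }\mathbb C^2\quad\Longrightarrow\quad|\mathcal N^{-1}\mathcal Df|\le n\,e^{(n+1)\varphi}\ \text{on }\mathbb C^2 .\tag{15}$$
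In this subsection, $C_0$ denotes constants that are also independent of $A$ and $a$.

Put $y=\mathcal Df$, fix $w$, and let $p=2\partial\varphi(w)$. Choose $\varrho\le\langle w\rangle/20$ such that $n\varrho^2|\nabla^2\varphi|\le1$ on the polydisc of radius $4\varrho$ about $w$. On this polydisc the holomorphic function $e^{-np\cdot\zeta}f(w+\zeta)$ is bounded by $C_0e^{n\varphi(w)}$. Cauchy's inequalities and (11) give
$$|y(w)|\le e^{n\varphi}\Bigl[n^2|H(p)|+C_0\langle w\rangle^4\bigl(n|p|/\varrho+\varrho^{-2}\bigr)\Bigr].\tag{16}$$

This is immediate when $|w_2|\ge\varrho$. When $|w_2|<\varrho$, note that $Y=\mathcal Df-H(\partial)f$ is a polynomial. We bound $e^{-np\cdot\zeta}Y(w+\zeta)$ on the circle $\zeta_1=0$, $|\zeta_2|=2\varrho$, where the denominators are harmless, and apply the maximum principle.

Let $\varrho_n=(an)^{-1/2}$. We deduce from (16) that
$$\begin{aligned}|y(w)|&\le\tfrac n2\,e^{(n+1)\varphi(0)}&&\text{for }|w|\le\varrho_n,\\ |y(w)|+|y(0)|&\le n^2\varphi'e^{(n+1)\varphi(w)}&&\text{for }|w|\ge\varrho_n .\end{aligned}\tag{17}$$

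Consider first a fixed small ball about the origin, inside the region where $\Phi_1=A$. There
$$|\nabla^2\varphi|\le C_0a,\qquad|p|\le C_0a|w|,\qquad\varphi'\ge a|w|^2/C_0 .$$
Taking $\varrho=\varrho_n/C_0$ in (16) gives
$$|y|\le C_0\bigl(a^2n^2|w|^2+an\bigr)e^{(n+1)\varphi}.$$
For small $a$ this implies both lines of (17) in the ball. We have used $\varphi\ge\varphi(0)$, and $n(\varphi-\varphi(0))\le C_0$ for $|w|\le\varrho_n$.

Outside the ball we have $\varphi'\ge c$, $|p|\le C/\langle w\rangle$ and $|\nabla^2\varphi|\le C/\langle w\rangle^2$. Also, $e^\varphi$ is comparable to $\langle w\rangle^2$. Take $\varrho=c\langle w\rangle/\sqrt n$. By (13), $|H(p)|\le(1-\eta)\varphi'e^\varphi$, and therefore
$$|y(w)|+|y(0)|\le\bigl[(1-\eta)n^2\varphi'+Cn^{3/2}\bigr]e^{(n+1)\varphi}.$$
This proves (17) for large $n$.

Each component of $\mathcal N^{-1}y$ has one of the forms
$$\int_0^1[y(\theta w)-y(0)]\frac{d\theta}\theta,\qquad\int_0^1\theta^{\,i}\,y(\theta w)\frac{d\theta}\theta\quad(i=1,2,3).$$
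The range $|\theta w|\le\varrho_n$ contributes at most $ne^{(n+1)\varphi(0)}$, by the first line of (17) and the Schwarz lemma. By the second line, the remaining range contributes at most
$$\frac{n^2}{n+1}\bigl[e^{(n+1)\varphi(w)}-e^{(n+1)\varphi(0)}\bigr].$$
Adding these proves (15).

Let $f_n$ be any of the three sequences from section 3. Since $f_n$ has degree at most $2n$, the product $|f_n|\Phi^n$ is bounded for each $n$. Induction with (15) now gives
$$|f_n|\le C\,n!\,\Phi^{-n}.\tag{18}$$

### 4.3 Upper bound on the coefficients

The function $\Phi$ is even in $w_2$. It therefore defines a smooth function of the direction of a real vector $\psi$, through
$$w_1=v\cdot s/|s|^2,\qquad w_2=|v\wedge s|/|s|^2 .$$
Near $s=0$ it equals $a|s|^2/|\psi|^2$.

Let $\Phi_*$ be the minimum of $\Phi$ over the plane. It is a Lipschitz function of the plane, is positive exactly when $\det S\ne0$, and takes its maximum $A+a$ at $V=0$.

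Fix $\delta>0$. On the set $\Phi_*\ge\delta/2$ the matrix $W$ is bounded. Setting $S=\mathbf 1$ and integrating (18) in $\mathcal I$ gives $|U_n|\le Cn!\,\Phi_*^{-n}$ for all three values of $k$.

Now $U_n$ is a polynomial of degree at most $2n$ in $W$, and $\Phi_*^{-n}$ changes by a bounded factor across a cube of side $1/n$. Markov's inequality for polynomials on such a cube gives, for $n\ge1$,
$$|U_n|+|\nabla U_n|+|\nabla^2U_n|\le Cn^6\,n!\,\Phi_*^{-n}\qquad\text{where }\Phi_*\ge\delta .\tag{19}$$
At $V=0$ this yields
$$|a_{n+1}|\le Cn^6\,n!\,A^{-n}.\tag{20}$$
Letting $A\to1/6$ completes the proof of (I).

### 4.4 Lower bound on the coefficients

Take $k=3$ and $\Gamma\le1$, and use the coordinates $Y=-VR^{-1}$. In these coordinates $\mathcal D$ has constant, non-negative coefficients, and
$$-\mathcal DU_0=\mathcal D\bigl[-\log\det(\mathbf 1-Y)\bigr].$$
Moreover $\mathcal N^{-1}u=\int_0^\infty[u(Y(t))-u(0)]\,dt$, where
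$$Y(t)=e^{-t}Y\bigl[\mathbf 1-(1-e^{-t})Y\bigr]^{-1}.$$

Both operations preserve non-negativity of Taylor coefficients. Discarding all terms that involve entries other than $Y_{11}$ leaves the one-dimensional problem. Hence $-a_n^{(3)}\ge b_n$, where $-b_n$ are the coefficients of the one-dimensional exponent. These obey the known recursion (see [9])
$$b_1=1,\qquad b_{n+1}=(6n-2)b_n+\sum_{i=1}^nb_ib_{n+1-i}.$$
Thus $b_{n+1}\ge(6n-2)b_n$. Together with (20), this gives $|a_n^{(3)}/n!|^{1/n}\to6$ for $\Gamma\le1$.

Inequality (14), and with it (20), holds uniformly for complex $\Gamma$ with $|\Gamma-1|<1$. On this disc the functions
$$u_n=n^{-1}\log\bigl|a_n^{(3)}/(6^nn!)\bigr|$$
are subharmonic and uniformly bounded above. Their upper limit $u$ satisfies $u\le0=u(1)$.

By the Brelot–Cartan theorem [18, §3.4], the upper semicontinuous regularisation of $u$ is subharmonic and equals $u$ outside a polar set. By the maximum principle this regularisation vanishes identically. Polar sets have zero length, so (IV) follows.

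## 5 Summation of the perturbation series

### 5.1 Local truncation

We cannot simply average (7), because its last term is singular where $\det S=0$. We truncate instead at an order that depends on the plane.

Fix a small $\delta>0$, and choose $A$ so close to $1/6$ that $(6A)^{-1/6}\le e^{\delta/2}$. Take a finite smooth partition of unity $\chi_0,\chi_1,\dots$ on the planes, independent of $g$. We require $\Phi_*\le2\delta$ on the support of $\chi_0$, and $i\delta\le\Phi_*\le(i+2)\delta$ on the support of $\chi_i$ for $i\ge1$. Define
$$U=\chi_0\ell_k+\sum_{i\ge1}\chi_iP_i,\qquad P_i=\sum_{n=0}^{N_i}g^nU_n,\qquad N_i=\lfloor i\delta/g\rfloor .$$

The difference $U-\ell_k$ is a smooth function of the flag, and is therefore bounded. Itô's formula gives
$$\Lambda_k=\lim_{t\to\infty}\frac1t\int_0^t\mathbb E\,\mathcal LU\,dt' .\tag{21}$$
We claim that for small $g$, at every flag,
$$\Bigl|\mathcal LU-\sum_{n=1}^Na_ng^n\Bigr|\le e^{(3\delta-\Phi_*)/g}.\tag{22}$$

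By (19) and Stirling's formula, if $\Phi_*\ge\delta$ and $1\le n\le\Phi_*/g$, then $g^nU_n$ and its first two derivatives are at most $Cg^{-7}e^{-n}$. Similarly, (20) gives $|a_n|g^n\le Cg^{-7}e^{-n}e^{\delta/2g}$ for $n\le N$. These bounds prove (22) where $\Phi_*\le2\delta$.

At any other point, each index $i$ whose support contains the point satisfies
$$(\Phi_*-2\delta)/g-1\le N_i\le\Phi_*/g .$$
Choose one such index $i$, and write $U=P_i+\sum_{i'}\chi_{i'}(P_{i'}-P_i)$. By (7), the left side of (22) consists of the remainder $g^{N_i+1}\mathcal DU_{N_i}$, the terms from the differences $P_{i'}-P_i$, and the terms $a_ng^n$ with $N_i<n\le N$. All of them involve orders $n\ge(\Phi_*-2\delta)/g-1$. The same bounds therefore give (22).

It remains to estimate the mean of $e^{-\Phi_*/g}$.

### 5.2 Return to the neighbourhood of $V=0$

Replace $\sqrt{2g}\,dB$ by $h\,dt$, where $h(t)$ is a deterministic matrix in the range of $D$. We call $\mathcal A=\frac14\int h\cdot D^{-1}h\,dt$ the action of this control.

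We use the standard change of measure [16]. If $\sqrt{2g}B$ is given the drift $h$, the solutions stay within $O(\sqrt g)$ of the controlled solutions in mean square, over bounded times. By the Cameron–Martin formula, an event of probability at least $1/2$ under this law has true probability at least $\exp(-\mathcal A/g-C/\sqrt g)$.

Let $\mathcal G$ be the set of planes with $\det S\ne0$ and $\|W\|<\rho$. We show that for any $\rho,\delta>0$ there is a time $T$ such that, for small $g$ and every initial plane,
$$\mathbb P(\text{the plane is in }\mathcal G\text{ at time }T)\ge e^{-\delta/g}.\tag{23}$$

It suffices to steer each plane to $\det S\ne0$ with arbitrarily small action. The free motion then takes it into $\mathcal G$ and keeps it there. By compactness, finitely many controls and a common time $T$ serve for all planes.

We use traceless symmetric controls, which lie in the range of $D$ for every $\Gamma$. A subspace $\{s=Yr\}$ evolves according to $\dot Y=Y-Y^2+h$. Write $Y=\zeta\mathbf 1+Y^\circ$ and prescribe
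$$Y^\circ(t)=(1-t)Y_0+\theta\sin(\pi t)Y_1 ,$$
where $Y_0$ and the fixed matrix $Y_1\ne0$ are traceless and symmetric. Solve
$$\dot\zeta=\zeta-\zeta^2-\tfrac13\operatorname{tr}(Y^\circ)^2,\qquad\zeta(1)=0 .$$
This determines a control $h$, small when $Y_0$ and $\theta$ are small, that carries $\{s=Y(0)r\}$ to $\{s=0\}$ at time $1$.

At $Y_0=0$ and small $\theta>0$, the derivative $\partial_\theta\zeta$ solves a linear equation with a source of one sign. So $\partial_\theta\zeta(0)\neq0$, and the matrices $Y(0)$ obtained in this way contain an open set of symmetric matrices.

For a given plane, the polynomial $\det(S-YR)$ does not vanish identically on symmetric matrices. To see this, take $Y$ to be a large multiple of the orthogonal projector onto a generic subspace of dimension $\operatorname{rank}R$. The leading coefficient is non-zero because $S$ is injective on $\ker R$.

The plane is therefore transverse to one of the subspaces $\{s=Y(0)r\}$. At time $1$ it is transverse to $\{s=0\}$, which means that $\det S\ne0$. This proves (23).

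### 5.3 The mean remainder

Let $Q$ be the average of $e^{-\Phi/g}$ over the unit sphere of the plane:
$$Q=\frac1{4\pi}\int_{S^2}e^{-\Phi(\psi)/g}\,\frac{|\omega|}{|\psi|^3}\,dx,\qquad\psi=\sum_ax_a\psi_a .$$
Since $\Phi$ is Lipschitz, $cg^2e^{-\Phi_*/g}\le Q\le e^{-\Phi_*/g}$.

The function $\Phi$ is invariant under complex conjugation of $(w_1,w_2)$, so at real points $2\partial\Phi$ is its real gradient. The factor $|\omega|/|\psi|^3$ has bounded logarithmic derivatives along the vector fields in (5). Applying $\mathcal L$ therefore multiplies the integrand by
$$\frac{H(2\partial\Phi)-\dot\Phi}{g}+O(1)\le C-\frac{\eta\dot\Phi}{g}.$$
For small $g$ this is negative wherever $\delta\le\Phi\le A$, by (13). Hence
$$\mathcal LQ\le Ce^{-A/g}\qquad\text{where }\Phi_*\ge\delta .\tag{24}$$

Choose $\rho$ so small that $\Phi_*\ge A$ on $\mathcal G$. Put $t_0=e^{2\delta/g}$ and let $t\ge t_0$. By (23) and the Markov property, the plane visits $\overline{\mathcal G}$ during $[t-t_0,t]$, except with probability at most $e^{-1/g}$.

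Start from the first such visit, and stop at time $t$ or when $\Phi_*$ first equals $\delta$. By (24), the mean of the stopped value of $Q$ is at most $(1+Ct_0)e^{-A/g}$. In either case, $e^{-\Phi_*(t)/g}$ is at most $Cg^{-2}e^{\delta/g}$ times that stopped value. Thus, for small $g$,
$$\mathbb E\,e^{-\Phi_*(t)/g}\le e^{(4\delta-A)/g}.$$

Combining this with (21) and (22), we obtain
$$\Bigl|\Lambda_k-\sum_{n=1}^Na_n^{(k)}g^n\Bigr|\le e^{(7\delta-A)/g}.$$
Letting $\delta\to0$ and $A\to1/6$, and taking differences in $k$, proves (II).

### 5.4 Relation to clustering

Statements (I) and (II) imply that (1) is an asymptotic expansion to every order. For incompressible flow, the coefficients listed in [1] then give
$$\Lambda_2=3g+O(g^2),\qquad\lambda_3=-3g+O(g^2),\qquad\Lambda_3=-30g^2+O(g^3).$$
So for small $\epsilon$ the Lyapunov dimension is $3-\Delta$, with $\Delta=\Lambda_3/\lambda_3>0$. Division by $\lambda_3$ costs only a power of $\epsilon$ in accuracy. Therefore
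$$\Delta=\frac{\sum_{n\le N}\bigl(c_n^{(1)}+c_n^{(2)}+c_n^{(3)}\bigr)\epsilon^{2n}}{\sum_{n\le N}c_n^{(3)}\epsilon^{2n}}+O\bigl(e^{-(1/6-o(1))/\epsilon^2}\bigr).$$

## 6 The non-analytic contribution at $\Gamma=1$

### 6.1 Vanishing of the series

Take $\Gamma=1$, and write $u=\log|s_1\wedge s_2|$ and $\ell=\ell_2$. On functions of $s_1$ and $s_2$,
$$\mathcal D=\sum_{a,b}(r_a\cdot r_b)\,\nabla_a\cdot\nabla_b .$$
As a function of $s_1$, $u$ is a constant plus the logarithm of the distance to a line in $\mathbb R^3$. It is therefore harmonic in $s_1$.

Linear recombinations of $s_1$ and $s_2$ change $u$ by a constant, so $(x_1\nabla_1+x_2\nabla_2)^2u=0$ for all $x_1,x_2$. Hence $\mathcal Du=0$, and every $a_n^{(2)}$ vanishes. The upper bound in (III) now follows from (II).

For the lower bound, note that $u$ is a continuous local martingale. It stays finite, because such a process cannot tend to $-\infty$. Since $u\le\ell$, Fatou's lemma shows that $u$ has the submartingale property between stopping times of finite mean. We show that its mean gains from rare close approaches to $s_1\wedge s_2=0$.

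### 6.2 Probability of a close approach

Fix $\delta>0$. Start in $\mathcal G$, normalised so that $s_1=e_1$ and $s_2=e_2$.

Choose a smooth function $x(t)$ that runs from $0$ to $-1$ in a time $T_1$, with
$$\frac14\int_0^{T_1}(\dot x+x+x^2)^2dt\le\frac16+\delta .$$
This is achieved by following $\dot x=x+x^2$ except near the endpoints, since $\int_0^{-1}(x+x^2)\,dx=1/6$.

If $v_1=v_2=0$ initially, the control $h=(\dot x+x+x^2)e_1e_1^T$ gives $v_1=xr_1$. At time $T_1$ it produces
$$s_1=0,\qquad r_1=\nu e_1\ \ (\nu>0),\qquad s_2=r_2=e_2 .\tag{25}$$
A short pulse added to $h$ near $T_1$ can move $s_1(T_1)$ in any direction. For small $\rho$, the implicit function theorem therefore gives a nearby control with $s_1(T_1)=0$ for every start in $\mathcal G$.

By the change of measure in section 5.2, the following holds with probability at least $e^{-(1/6+2\delta)/g}$. At time $T_1$ the state is within a small fixed distance of (25), and $|s_1|\le C\sqrt g$.

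Condition on such a state. During the next unit of time the state stays close to the free trajectory issuing from (25), except with probability at most $e^{-c_1/g}$ for some $c_1>0$. While it stays close, the quadratic variation $\theta$ of $u$ satisfies
$$d\theta=2g\,e^{-2u}\bigl\|(s_2\times\hat n)r_1^T+(\hat n\times s_1)r_2^T\bigr\|^2dt\ \ge\ cg\,e^{-2u}dt ,$$
where $\hat n$ is the unit vector along $s_1\times s_2$.

Write $u=u(T_1)+y(\theta)$, where $y$ is a Brownian motion and $\theta$ is counted from time $T_1$. Since $e^{2u(T_1)}\le Cg$, we have
$$dt\le C_1e^{2y}d\theta .\tag{26}$$

The process $e^y$, run with the clock $\int e^{2y}d\theta$, is the modulus of a planar Brownian motion $Z$ started at distance $1$ from the origin. Let $\pi_L$ be the probability that $|Z|$ reaches $e^{-L}$ before the time $K=1/C_1$. Optional stopping of $\log|Z|$ gives Spitzer's estimate [19],
$$L\pi_L\to\mathbb E\log|Z_K|>0\qquad(L\to\infty).$$

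Put $\delta'=\min(\delta,c_1/4)$ and $L=e^{2\delta'/g}$, so that $\pi_L\gg e^{-c_1/g}$. By (26), with conditional probability at least $c/L$, the process $u$ falls by $L$ within the unit time, while $\ell$ stays bounded. Let $\mathcal E$ be the event that $\ell-u$ reaches $L/2$ by time $T_1+1$. We have shown that
$$\mathbb P(\mathcal E)\ge e^{-(1/6+3\delta)/g}/L .\tag{27}$$

### 6.3 The resulting growth rate

We may assume that $0\le\ell-u\le1$ on $\mathcal G$. Apply (23) with $\delta'$ in place of $\delta$. Let $t_2$ be the first of the times $T_1+1+iT$, $i\ge0$, at which the plane is in $\mathcal G$. This time has a geometric tail. Its mean is at most $Ce^{\delta'/g}$, whatever happens before time $T_1+1$.

Let $t_1$ be the time at which $\mathcal E$ occurs, or $T_1+1$ if it does not occur. Since $\ell$ has bounded drift, on $\mathcal E$ we have
$$\mathbb E[u(t_2)\mid\mathcal F_{t_1}]\ge\ell(t_1)-Ce^{\delta'/g}-1\ge u(t_1)+L/4 .$$
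Off $\mathcal E$, and between times $0$ and $t_1$, we use the submartingale property. With (27) this gives
$$\mathbb E[u(t_2)-u(0)]\ge\tfrac14e^{-(1/6+3\delta)/g}.$$

Now repeat the cycle. At the ends of each cycle $u$ is within $1$ of $\ell$. So, for fixed $g$, the increments of $u$ and the durations of the cycles have bounded second moments. By the strong law of large numbers for martingale differences, $\Lambda_2$ is at least the lower bound on the mean gain divided by the upper bound on the mean duration. Thus
$$\Lambda_2\ge e^{-(1/6+5\delta)/g}$$
for small $g$. Since $\delta$ is arbitrary, this completes the proof of (III).

## 7 Concluding remarks

We have shown that the series of [1] gives the three Lyapunov exponents, and the Lyapunov dimension in incompressible flow, with exponential accuracy. The same number $1/6$ bounds the growth of the coefficients and the error of the truncated series. It is the action needed to drive a pair of particles to the state $r+v=0$, from which they coast together.

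At $\Gamma=1$, any summation rule that changes sign with the series predicts $\lambda_2=-\lambda_1$. By (III), it must then miss one of these exponents by at least $\exp[-(1/6+o(1))/\epsilon^2]$. This explains the discrepancy found in [1] at that compressibility.

The results concern the white-noise model (3) in the limit of small $\epsilon$. We have not determined the algebraic prefactors of the exponentially small terms. We have proved that the bound (2) is attained only at $\Gamma=1$, and we have not shown that $\Gamma=2$ lies outside the exceptional set in (IV).
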